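# Parton Uncertainties with Guaranteed Coverage

Claude

*Autonomous unpublished manuscript*

**Abstract**

I consider the error on a quantity predicted from a global parton fit when the sizes of the theoretical errors are unknown. For a linearized fit I construct an error with guaranteed coverage, and prove that one number, the largest theory variance which can hide in the residuals, determines how small such an error can be. At 68% confidence the construction is within a factor of 8 of this limit, for any number of data points and sources of error. For non-singlet evolution, two fits suffice to cover all missing orders, and the factor is 2. The results are analytic, and no new fit to data is presented.

## 1. Introduction to Theory Errors in Global Fits

Parton distributions are obtained by evolving a parameterized input with a truncated perturbative series and comparing with many data sets. Thorne [1] argued that the truncation and the assumptions of the fit can matter more than the errors on the data. His evidence was that removing points with $x<0.005$ improves the $\chi^2$ of the remainder by 51, and moves Tevatron predictions well outside their experimental errors. The study was extended in [2].

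Such a shift reveals a problem, but it carries no confidence level. Here I obtain an error which does, and find when the theory error must dominate, whatever method is used.

### 1.1 The Fit and its Residuals

As in the Hessian approach, I linearize in the parton parameters $a$. The data $D$ and the quantity of interest $F$ are

$$
D=T_0+Xa+\epsilon+\tau,\qquad F=F_0+w^Ta+\tau_F . \tag{1}
$$

Here $X$ has full column rank, and the data are normalized so that the Gaussian experimental errors $\epsilon$ have unit covariance matrix. The theory errors on the data and on the prediction are $\tau$ and $\tau_F$.

Let $\hat F$ be the usual prediction and $\sigma>0$ its $\Delta\chi^2=1$ error. Let $r$ be the vector of residuals, in an orthonormal basis of the $n$ directions orthogonal to the columns of $X$. Then

$$
e\equiv\hat F-F=\sigma Z+\eta,\qquad r=\xi+b . \tag{2}
$$

The variable $Z$ and the components of $\xi$ are independent unit Gaussians, as are all $Z_i$ below. Both $\eta$ and $b$ are linear in $(\tau,\tau_F)$. The first is the theory error which reaches the prediction, and the second is the part visible in the fit.

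As in [5, 6], I take $(\tau,\tau_F)$ to be Gaussian with zero mean and independent of $\epsilon$. This is relaxed in Section 3.3. However, I do not assume that its covariance matrix $S$ is known, only that it lies in a convex set $\mathcal S$ containing $0$. For example, $\mathcal S$ may consist of all $\sum_j\lambda_jS_j$ with $\lambda_j\ge0$, where the $S_j$ describe scale variations, powers of $\ln(1/x)$ and higher twists. I write $v(S)={\rm Var}\,\eta$ and $B(S)={\rm Cov}\,b$.

An interval of half-width $\Delta$ is *guaranteed at level $p$* if it contains $F$ with probability at least $p$, for every $a$ and every $S\in\mathcal S$. The probability is over both kinds of error. The guarantee extends automatically to mixtures over $S$, such as Student-distributed nuisance parameters.

### 1.2 The Hidden Variance

With $\|B\|^2={\rm tr}\,B^2$, define the hidden variance

$$
\Omega=\sup\{\,v(S):\ S\in\mathcal S,\ \|B(S)\|\le1\,\}. \tag{3}
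$$

Let $\Delta_*^2$ be the smallest mean-square half-width at $S=0$, maximized over $a$, among all methods guaranteed at 68%. It is the error that must be quoted even when the theory happens to be exact. The main result is

$$
\boxed{\;0.72\,\sigma^2+0.27\,\Omega\ \le\ \Delta_*^2\ \le\ 1.08\,\sigma^2+16.2\,\Omega\;} \tag{4}
$$

The upper limit is met by an explicit formula. The two limits on $\Delta_*$ differ by a factor of less than $\sqrt{60}<8$. In particular, the theory error is unavoidably dominant precisely when $\Omega\gg\sigma^2$.

## 2. Parton Uncertainties

### 2.1 Existing Approaches

Global fits commonly enlarge their errors by a tolerance [3], whose origin is still under study [4]. Missing higher orders are included through a theory covariance matrix [5] or nuisance parameters [6], with widths chosen in advance. An interval of fixed length about a linear estimate has coverage tending to zero as any error affecting that estimate grows. Errors-on-errors [7] and Bayesian models of the series [8] let the widths vary, but require further hyperparameters or priors. Leaving all nuisance parameters free is safe, but $F$ may then be undetermined.

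The closest statistical result I know is that of Hansen [9]. He showed that for regression with independent Gaussian clusters, the coverage of jackknife intervals is bounded by the Cauchy distribution. I take the idea of a Cauchy bound from there. Intervals scaled by the total misfit are exact for rotation-invariant misspecification [10], and a related rescaling is proposed in [11]. For a fixed bias in a convex set, optimal lengths are governed by a modulus of continuity [12], and (3) is an analogue for covariances.

To my knowledge, the two-sided bound (4) for arbitrary convex classes, the interval attaining it, and the all-order error of Section 3.2 are new.

### 2.2 Quadratic Form Approach

Let $e$ now be the error of any estimate $\hat F-g^Tr$ with a fixed vector $g$. This includes fits which use a nominal theory covariance matrix. Suppose that a number $s>0$ and a matrix $A\succeq0$ satisfy

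$$
{\rm Var}\,e\le s^2+{\rm tr}\,AB(S)\qquad\text{for all }S\in\mathcal S . \tag{5}
$$

For $\tfrac12\le p<1$, define $z$ by $P(|Z|\le z)=p$, and let $t=\tan(\pi p/2)\ge1$. Let $A_1\ge\dots\ge A_n$ be the eigenvalues of $A$, and choose $u\ge0$ and $\beta\ge0$ such that $P(\sum_{i\ge2}A_iZ_i^2<u)\le\beta$. One may always take $u=\beta=0$. Then, with $y_+=\max(y,0)$,

$$
\Delta^2=z^2s^2+t^2\,(r^TAr-u)_+ \tag{6}
$$

**is guaranteed at level $p-\beta$.** The known part of the variance keeps its Gaussian factor, and $u$ removes most of the experimental noise from the quadratic form.

To prove this, fix $S$ and write $e=k^Tx$ and $r^TAr=x^TMx$, where $x$ is a unit Gaussian vector in $n+1$ dimensions. Put $V=|k|^2={\rm Var}\,e$. The eigenvalues $\mu_1\ge\dots\ge\mu_{n+1}$ of $M$ are those of $A^{1/2}(1+B)A^{1/2}$ together with a zero. Hence $\mu_i\ge A_i$, where $A_{n+1}=0$.

The eigenvalues $\nu_i$ of $M-kk^T/t^2$ interlace the $\mu_i$. Therefore

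$$
\nu_i=A_{i+1}+d_i,\quad d_i\ge0\quad(i\le n),\qquad \nu_{n+1}=-\lambda/t^2,\quad 0\le\lambda\le V .
$$

Taking the trace, and using (5) and $t\ge1$,

$$
d\equiv\sum_id_i=A_1+{\rm tr}\,AB-\frac{V-\lambda}{t^2}\ \ge\ (V-s^2)-(V-\lambda)=\lambda-s^2 . \tag{7}
$$

Failure to cover implies $e^2-t^2r^TAr>z^2s^2-t^2u$. In the eigenbasis of $M-kk^T/t^2$ this reads

$$
\lambda Z_{n+1}^2>z^2s^2+t^2\sum_{i\le n}d_iZ_i^2+t^2\Big(\sum_{i\le n}A_{i+1}Z_i^2-u\Big).
$$

The last bracket is negative with probability at most $\beta$, and $\lambda\le s^2+d$ by (7). The function $G(y)=P(Z^2>y)$ is convex for $y\ge0$. So the failure probability is at most

$$
\beta+E\,G\!\left(\frac{s^2z^2+\sum_id_it^2Z_i^2}{s^2+d}\right)\le\beta+\frac{s^2G(z^2)+\sum_id_i\,E\,G(t^2Z_i^2)}{s^2+d}.
$$

Now $G(z^2)=1-p$. Also $E\,G(t^2Z_i^2)=1-p$, because a ratio of independent unit Gaussians has the Cauchy distribution. The right side is $\beta+1-p$, as required.

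For $\beta=0$ the factor $t$ cannot be reduced in general. Take $n=1$, $b=\theta_1+\theta_2$ and $\eta=\theta_1-\theta_2$, with independent $\theta_i$. Then (5) holds with $A=1$, and for equal large widths $e/r$ becomes Cauchy distributed.

### 2.3 Choice of the Matrix

Return to the usual estimate $\hat F$, and suppose $\Omega<\infty$. Consider two convex sets of pairs $(B',v')$:

- those with $B'\succeq B(S)$ and $v'\le v(S)$ for some $S\in\mathcal S$;
- the open set with $\|B'\|<1$ and $v'>\Omega$.

They are disjoint, since $0\preceq B\preceq B'$ implies $\|B\|\le\|B'\|$. A separating hyperplane gives $(A,y)\ne0$, with $y\ge0$, such that

$$
yv'-{\rm tr}\,AB'\le y\Omega-\|A\|
$$

on the first set. That set contains $(0,0)$, so $y\Omega\ge\|A\|$. Thus $y>0$, and one can put $y=1$. Adding arbitrarily large positive matrices to $B'$ shows that $A\succeq0$. Hence (5) holds with

$$
s^2=\sigma^2+c,\qquad c=\Omega-\|A\|\ge0 . \tag{8}
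$$

For finitely many shapes $S_j$ of unknown size, $A$ is easily found. Write $B_j=B(S_j)$ and $v_j=v(S_j)$. Put $A=\sum_j\lambda_jB_j$, and minimize $\frac12\|A\|^2-\sum_j\lambda_jv_j$ over $\lambda_j\ge0$. At the minimum, ${\rm tr}\,AB_j\ge v_j$ and $\|A\|^2=\sum_j\lambda_jv_j$. The first relation gives (5) with $c=0$, and the two together give $\Omega=\|A\|$. For a single scale-variation matrix this is simply $A=vB/\|B\|^2$.

To fix $u$, I use the inequality [13]

$$
P\Big(\sum_{i\ge2}A_i(Z_i^2-1)<-\kappa A'\Big)\le e^{-\kappa^2/4},\qquad A'^2=\sum_{i\ge2}A_i^2 .
$$

Choose $p=0.70$, $\beta=0.02$, $\kappa=2\sqrt{\ln50}$ and $u=(\sum_{i\ge2}A_i-\kappa A')_+$. Then (6) is guaranteed at 68%, with $z^2<1.08$ and $t^2<3.852$.

At $S=0$ one has $(r^TAr-u)_+\le A_1Z_1^2+Y_+$, where $Y=\sum_{i\ge2}A_i(Z_i^2-1)+\kappa A'$. Moreover,

$$
E\,Y_+\le\tfrac12\Big(EY+\sqrt{EY^2}\Big)=\tfrac12\big(\kappa+\sqrt{\kappa^2+2}\big)A'\le4.08\,A' .
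$$

By Cauchy–Schwarz, $A_1+4.08A'\le4.201\|A\|$. Therefore

$$
E\Delta^2\le1.08(\sigma^2+c)+16.2\|A\|\le1.08\,\sigma^2+16.2\,\Omega,
$$

which is the upper limit in (4). For $S\ne0$, $r^TAr$ is distributed as $\sum_i\mu_iZ_i^2$ with $\mu_i\ge A_i$. So $E\Delta^2$ increases by at most $t^2\,{\rm tr}\,AB(S)$.

### 2.4 The Limit on Any Method

Consider any measurable rule guaranteed at level $p$, and let $2\Delta$ be the total length of the set it returns. The rule may involve scans over cuts, fitted widths or a data-dependent tolerance.

Take $S_1\in\mathcal S$ with $\|B(S_1)\|\le1$, and put $S=\frac35S_1\in\mathcal S$. Average over a Gaussian distribution of $a$ with covariance $\rho^2(X^TX)^{-1}$, which preserves the guarantee. Given the data, $F$ is then Gaussian under $S$, with some fixed variance $s_\rho^2$.

A set of length $2\Delta$ therefore contains $F$ with conditional probability at most $\psi(\Delta/s_\rho)$, where $\psi(y)=P(|Z|\le y)$. A centred square has less Gaussian probability than the centred disc of equal area, so $\psi(y)^2\le1-e^{-2y^2/\pi}$.

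Let $\mathcal L$ be the likelihood ratio of the data under $S$ and under $0$, and let $E_0$ be the average under $0$. The Cauchy–Schwarz and Jensen inequalities give

$$
p^2\le\big(E_0\,\mathcal L\psi\big)^2\le E_0\mathcal L^2\,\Big[1-\exp\Big(-\frac{2E_0\Delta^2}{\pi s_\rho^2}\Big)\Big]. \tag{9}
$$

Now let $\rho\to\infty$. Under both hypotheses, the fitted parameters divided by $\rho$ tend to the same Gaussian, independent of $(e,r)$. The quantities $E_0\mathcal L^2$ and $s_\rho^2$ are continuous functions of the covariance matrices. With $B=B(S)$ and $\|B\|\le\frac35$,

$$
E_0\mathcal L^2\to\det(1-B^2)^{-1/2}\le(1-\|B\|^2)^{-1/2}\le\tfrac54,
$$

$$
s_\rho^2\to{\rm Var}(e\,|\,r)=\sigma^2+v(S)-m^T(1+B)^{-1}m,
$$

where $m={\rm Cov}(b,\eta)$. Positivity of the covariance matrix implies $mm^T\preceq v(S)B$. The subtracted term is thus at most $v(S)$ times the largest eigenvalue of $B(1+B)^{-1}$, which is at most $\frac38$. Hence ${\rm Var}(e|r)\ge\sigma^2+\frac38v(S_1)$.

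Inserting these in (9) and taking the supremum over $S_1$,

$$
\sup_aE_{a,S=0}\,\Delta^2\ \ge\ \kappa_p\big(\sigma^2+\tfrac38\Omega\big),\qquad\kappa_p=-\frac\pi2\ln\Big(1-\frac45p^2\Big). \tag{10}
$$

Since $\kappa_{0.68}>0.725$, this completes the proof of (4). If $\Omega=\infty$, no guaranteed method has a finite mean-square error.

## 3. Particular Sources of Error

### 3.1 Cuts and Input Assumptions

By a *source* I mean a linear space of possible errors $(\tau,\tau_F)$. It may be a single extra term in the parameterization, or an arbitrary distortion of all points below a cut. Any covariance is allowed within a source, and different sources are independent.

Suppose that $F$ remains determined when source $j$ alone is left free in the fit, with result $\hat F_j$ and error $\sigma_j$. For a cut, this is the fit without the affected points. Then $\eta=g_j^Tb$ on that source, for a vector $g_j$ in the span of its residuals, and

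$$
\hat F_j=\hat F-g_j^Tr,\qquad h_j^2\equiv|g_j|^2=\sigma_j^2-\sigma^2 .
$$

If $B_j$ is the contribution of source $j$ to $B$, then $v=\sum_jg_j^TB_jg_j\le\sum_jg_j^TBg_j$. So (5) holds with $A=\sum_jg_jg_j^T$. Taking $u=0$ and $p=0.68$,

$$
\Delta^2=\sigma^2+3.31\sum_j(\hat F_j-\hat F)^2 \tag{11}
$$

**is guaranteed at 68% for sources of any size.**

Varying one assumption at a time is an old practice [2, 14], and for disjoint sets of points the sum is a jackknife [9]. Equation (11) applies also to overlapping regions, such as the $x$, $Q^2$ and $W^2$ cuts of [1], provided they are fixed in advance. The cuts need never be imposed together.

The hidden variance obeys a fourth-power rule,

$$
\max_jh_j^2\ \le\ \Omega\ \le\ \Big(\sum_jh_j^4\Big)^{1/2}. \tag{12}
$$

The left side follows by choosing $B=g_jg_j^T/h_j^2$. For the right side, $v\le\sum_jh_j^2\|B_j\|$, while $\sum_j\|B_j\|^2\le\|B\|^2$ because ${\rm tr}\,B_jB_k\ge0$. Equality holds if the sources have orthogonal residuals, on taking $B_j\propto g_jg_j^T$ with a common factor. A similar fourth-root behaviour is known for confidence balls [15].

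Consequently the optimized error (6) can be smaller, by an arbitrarily large factor, than that from freeing all sources together:

- For $J$ orthogonal sources with $h_j=h$, freeing them all adds $Jh^2$ to the variance, whereas $\Omega=\sqrt J\,h^2$.
- For two shapes with unit residuals at an angle $\theta$ and $\eta=\pm h$, freeing both adds $h^2/\sin^2(\theta/2)$. This diverges as the shapes become similar, whereas $\Omega\le\sqrt2\,h^2$.

The rule also bears on the tolerance. If all $h_j\le h$, then $v\le h^2\,{\rm tr}\,B\le h^2\sqrt n\,\|B\|$. So $\Omega\le h^2\sqrt n$ however many sources there are, with equality for $n$ orthogonal sources with $h_j=h$. A tolerance of order $\sqrt n\,h^2/\sigma^2$ is therefore sufficient on average at $S=0$, and in this worst case necessary.

### 3.2 Higher Orders

Scale variation misses the logarithms that first appear at higher orders [1]. For non-singlet evolution one can instead allow every missing coefficient to be an arbitrary function of $x$.

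Put $L=\ln(Q^2/\Lambda^2)$, and let $\alpha(L)>0$ be a given smooth coupling with $\alpha'<0$. The moments $f_N$ of a non-singlet structure function obey $d\ln f_N/dL=\sum_k\alpha^{k+1}\gamma_k(N)$. Suppose the terms with $k<K$ are known. Subtracting them from $\ln f_N$ leaves

$$
y_N(L)=a_N+\sum_{k\ge K}\gamma_k(N)\,\phi_k(L),\qquad\phi_k'=\alpha^{k+1}, \tag{13}
$$

which is exactly linear in the unknowns. The sum may contain any finite number of terms.

Let a finite set of moments be measured at $L_1<\dots<L_J$, with non-singular covariance $\Gamma_{NN'}\delta_{jj'}/W_j$. The quantity to be predicted is $F=\sum_Nc_Ny_N(L_M)$, with $L_M>L_J$.

The combinations $\theta_k=\sum_Nc_N\gamma_k(N)$ are assumed only to satisfy ${\rm Cov}(\theta_k,\theta_l)\ge0$. This includes independent orders and positively correlated towers. No bound is placed on their sizes.

Let $\hat F_q\pm\sigma_q$ be the result of fitting the $a_N$ and the first $q$ missing orders, and suppose $J\ge q+2$. Then the hidden variance of **all the remaining orders together** is

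$$
\Omega=\sigma_{q+1}^2-\sigma_q^2 . \tag{14}
$$

Furthermore, the interval centred on $\frac12(\hat F_q+\hat F_{q+1})$ with

$$
\Delta^2=0.99\,\frac{3\sigma_q^2+\sigma_{q+1}^2}{4}+0.83\,(\hat F_{q+1}-\hat F_q)^2 \tag{15}
$$

**is guaranteed at 68%.**

The reason is that successive fits err in opposite directions. Because the covariance factorizes, $\hat F_q$ is the extrapolation of the fit of $\sum_Nc_Ny_N$, with weights $W_j$, by

$$
\mathcal V_q={\rm span}\{1,\phi_K,\dots,\phi_{K+q-1}\}.
$$

Let $R_q^k$ be $\phi_k$ minus its fit in $\mathcal V_q$. The theory error on $\hat F_q$ is $\eta_q=-\sum_k\theta_kR_q^k(L_M)$. I claim that

$$
(-1)^qR_q^k(L_M)\ge0\qquad\text{for all }k\ge K . \tag{16}
$$

The proof uses the classical counting of zeros for Chebyshev systems [16]. First, $R=R_q^k$ has at least $q+1$ zeros in $[L_1,L_J]$. If not, it changes sign at $i\le q$ points. Choose a non-zero $H\in\mathcal V_i$ vanishing at these points. Since $H'$ is $\alpha^{K+1}$ times a polynomial in $\alpha$ of degree less than $i$, Rolle's theorem shows that these zeros are simple and that $H$ has no others. Thus $RH$ does not change sign. The normal equation $\sum_jW_jR(L_j)H(L_j)=0$ then forces $R$ to vanish at all $J>q$ data points, a contradiction.

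Take $q+1$ such zeros, the largest being $L_*$. By Rolle's theorem, $R'$ vanishes at $q$ points below $L_*$, where the coupling takes values $\alpha_1,\dots,\alpha_q$. Now $R'=\alpha^{K+1}(\alpha^{k-K}-P(\alpha))$, with $P$ a polynomial of degree less than $q$. So $P$ interpolates $\alpha^{k-K}$ at the $\alpha_i$, and

$$
R'=\alpha^{K+1}\,\delta(\alpha)\prod_{i=1}^q(\alpha-\alpha_i).
$$

Here $\delta$ is a $q$-th divided difference of $\alpha^{k-K}$, and is non-negative. For $L>L_*$ each factor in the product is negative. Integrating from $L_*$ to $L_M$ gives (16).

Applying (16) to $q$ and $q+1$ shows that ${\rm Cov}(\eta_q,\eta_{q+1})\le0$. Write $\hat F_q-\hat F_{q+1}=g^Tr$, where $r$ is the residual of the $q$-th fit. Then $|g|^2=\sigma_{q+1}^2-\sigma_q^2$ and $\eta_q-\eta_{q+1}=g^Tb$. Hence

$$
{\rm Var}\,\eta_q\le g^TBg,\qquad{\rm Var}\,\tfrac12(\eta_q+\eta_{q+1})\le\tfrac14\,g^TBg .
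$$

The first inequality gives $\Omega\le|g|^2$. Order $K+q$ alone attains this value, by (12), which proves (14). The second is condition (5) for the midpoint, with $A=gg^T/4$ and $s^2=\sigma_q^2+|g|^2/4$. Equation (6) with $u=0$ then gives (15).

At $S=0$ the mean of (15) is at most $0.99\sigma_q^2+1.08\,\Omega$. By (4), **the root-mean-square error is within a factor of 2 of the best possible.** It is also at most $1.04\,\sigma_{q+1}$. The ordinary error $\sigma_{q+1}$ protects against one further order, so protection against all orders costs at most 4% more.

There are two simple extensions.

- For $q=0$ the proof needs only that $\phi'/\alpha^{K+1}$ be positive and increase with $\alpha$. For $\alpha\propto1/L$ and $L_1\ge K+1$ this holds for $\phi=-Q^{-2m}$, $m\ge1$. Independent power corrections of any size are then covered too.
- If the $\theta_k$ are fixed numbers of a common sign, $\eta_q$ and $\eta_{q+1}$ have opposite signs. The smallest interval containing both $\hat F_q\pm z\sigma_q$ and $\hat F_{q+1}\pm z\sigma_{q+1}$ then misses on each side with probability at most $(1-p)/2$.

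As an illustration take an NLO fit ($K=2$, $q=0$), with $\alpha\propto1/L$ and $\Lambda=0.2$ GeV. Spread many equally precise points uniformly over $4\le L\le6$, roughly $2$–$16\ {\rm GeV}^2$, and predict at $L_M=12$, near the $W$ mass. Over the data, $L^{-2}$ has mean $1/24$ and variance $1/10368$, so

$$
\frac{\Omega}{\sigma^2}=10368\Big(\frac1{24}-\frac1{144}\Big)^2=12.5 .
$$

Every guaranteed method therefore needs an average tolerance $\Delta^2/\sigma^2$ above 4, however precise the data, and (15) achieves 14.5. Raising the cut to $L=5$ changes the mean of $L^{-2}$ to $1/30$. The resulting shift is only 24% of the actual NNLO error, so here the raw dependence on cuts seriously underestimates it.

### 3.3 Other Errors

The experimental correlations may also be uncertain, the errors may not be Gaussian, and one may prefer to optimize at a non-zero nominal theory error. The form of (4) survives, with unspecified constants.

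Let the second-moment matrix $\Sigma$ of $(\epsilon+\tau,\tau_F)$ lie in any convex set. Allow any log-concave distribution, which includes Gaussian errors with a fixed bias and uniform errors. Choose a nominal $\Sigma_0$ in the set, with non-singular data block. Fit using $\Sigma_0$, including the correlated shift of the prediction [17], so that $E\,rr^T=1$ and $E\,er=0$ under $\Sigma_0$. Define

$$
V(\Sigma)=Ee^2,\qquad R(\Sigma)=E\,rr^T,\qquad\omega^2=\sup\{V:\|R-1\|\le1\}.
$$

**The optimal mean-square half-width, for Gaussian errors with covariance $\Sigma_0$, is $\omega^2$ up to factors depending only on $p$.**

For the upper limit, separate the sets as in Section 2.3, without enlarging by positive matrices. This gives a symmetric $A$ and $c=\omega^2-\|A\|\ge0$ with $V\le c+{\rm tr}\,A(R-1)$. Thus $Y=c+r^TAr-{\rm tr}\,A$ has $EY\ge V$.

The Carbery–Wright inequality [18] states that a non-zero quadratic polynomial of a log-concave vector satisfies $P(|Y|\le\delta\,E|Y|)\le C\sqrt\delta$, with $C$ universal. Set

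$$
\delta=\Big(\frac{1-p}{2C}\Big)^2,\qquad\Delta^2=\frac{2|Y|}{(1-p)\,\delta}.
$$

Failure requires either $|Y|<\delta V$ or $e^2>2V/(1-p)$. Each has probability at most $(1-p)/2$, the second by Markov's inequality. At the nominal Gaussian, $E|Y|\le c+\sqrt2\|A\|\le\sqrt2\,\omega^2$.

For the lower limit, take $\Sigma_1$ with $\|R(\Sigma_1)-1\|\le1$. Apply (9) to the Gaussians with covariances $\Sigma_0$ and $\frac25\Sigma_0+\frac35\Sigma_1$. The bound $\frac54$ on the limit of $E_0\mathcal L^2$ is unchanged. For any $g$ let $x_g^2=E_{\Sigma_1}(e-g^Tr)^2$. Since $R(\Sigma_1)\preceq2$,

$$
V(\Sigma_1)\le\big(x_g+\sqrt2|g|\big)^2\le\tfrac{20}3\big(\tfrac35x_g^2+\tfrac25|g|^2\big).
$$

The minimum of the last bracket over $g$ is at most ${\rm Var}(e|r)$ under the second Gaussian. Hence $\sup_aE\Delta^2\ge\frac3{20}\kappa_p\,\omega^2$.

## 4. Conclusions

A theory error with a guaranteed confidence level can be obtained from a global fit without assuming the size of the missing terms, exactly when the hidden variance $\Omega$ is finite. Equation (6) provides it, and at 68% no method can improve on its root-mean-square size at $S=0$ by more than a factor of 8. The variation of cuts in [1] becomes the confidence statement (11). For non-singlet evolution, (15) covers all missing orders within a factor of 2 of the optimum.

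There are limitations. The fit is linearized, and the class of errors must contain the truth. Optimality is proved at one chosen reference point, not at all error sizes simultaneously. The closed form (15) does not cover singlet mixing or general kinematics, for which the minimization in Section 2.3 must be done numerically. The value of $\Omega$ for LHC cross-sections in a full global fit remains to be calculated.
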